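# Crystallization of moiré patterns and stability of moiré phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxed structure of a twisted bilayer is usually computed on one moiré cell, and its phonons by linearizing about the result. This presupposes that the periodic structure remains stable in the infinite plane, which is a crystallization problem for a nonconvex vector-valued energy. We study this problem in the in-plane continuum model, without assuming weak interlayer coupling. For Frenkel–Kontorova elasticity and symmetric stacking energies with superharmonic logarithm, we prove that at every twist angle the periodic pattern is the unique ground state up to translation, and that its phonon frequencies are real. This class contains the standard square and triangular potentials, and two-well potentials of the form used for graphene. For the first-harmonic graphene potential, which lies outside the class, and Lamé elasticity with small bulk modulus, we prove that the triangular domain wall network is phonon stable at all small angles, with sound speeds bounded below uniformly in the angle. Finally, we show that negative dispersion does occur. For lattice-mismatched square layers, the symmetric pattern is stable at every mismatch if and only if the Lamé constant $\lambda$ is nonpositive. For large $\lambda$, there are mismatches at which the unique one-cell minimizer is unstable.

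## 1 Introduction

When two crystalline layers are stacked at a small twist angle $\theta$, they deform so as to enlarge the regions of favorable stacking. In the continuum model of [3, 5, 16], the in-plane state of the bilayer is a stacking field $\psi:\mathbb R^2\to\mathbb R^2$, which after rescaling has the energy
$$
E(\psi)=\int W(\nabla\psi)+\eta\,\Phi(\psi)\,dx,\qquad \psi-\mathrm{id}\ \text{bounded}.
$$
Here $W$ is the linear elastic energy, $\Phi$ is the periodic generalized stacking fault energy (GSFE), and $\eta\sim\theta^{-2}$. One may ask three things of a relaxed configuration.

1. It minimizes the energy per cell among displacements with the moiré period.
2. Its second variation is nonnegative on $L^2(\mathbb R^2)$, so that its phonon frequencies are real.
3. It is a ground state: no compactly supported modification lowers its energy.

Relaxation calculations produce the first property, and phonon calculations [10, 18] need the second. That the first implies the third is a crystallization conjecture for the moiré pattern.

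Hott, Watson and Luskin [8] asked whether the first property implies the second, motivated by negative phonon bands seen in computations. They proposed the sufficient condition $D^2\Phi(\psi)\ge0$, and argued that it holds in the limit $\theta\to0$, where $\psi$ takes values in the wells of $\Phi$. At any positive angle, however, $\psi$ is onto, and a nonconstant periodic function is not convex. The condition therefore fails, and it does so on the domain walls, which carry the softest phonons.

For scalar fields, periodic minimizers are ground states by the theory of Moser [14], and the one-dimensional moiré problem is analyzed in [11]. For the planar vector problem, weakly coupled minimizers are constructed in [5], and energy bounds at small angles are proved in [4]. No general principle is available. In nonconvex homogenization the one-cell formula can fail [15], although it holds near a stress-free state [17]. Simulations of lattice-mismatched bilayers find twirled junctions [9], which can order with a larger period [20]. We know of no earlier proof of the second or third property for a strongly relaxed two-dimensional pattern.

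**Crystallization at every twist angle.** In Section 3 we show that a pointwise condition on a periodic solution makes it the unique ground state, and makes its phonon bands comparable to those of the Laplacian. In Section 4 we verify this condition for *all* $\eta>0$ when $W(G)=\frac12|G|^2$ and $\Phi$ is a symmetric GSFE, normalized by $\min\Phi=0$, with
$$
\Delta\log\Phi\le0\quad\text{away from the wells.}
$$
This is Theorem 4.1. It covers square, honeycomb and triangular domain wall networks. In particular it covers the three-shell GSFE used for graphene in [8], with the fitted values of $c_1$ and $c_2$ and with $c_3=c_1/8$.

**Negative dispersion.** In Section 5 we allow arbitrary Lamé constants. Twisted square lattices with the first-harmonic GSFE always crystallize, whereas lattice-mismatched ones can be unstable. Theorem 5.1 shows that the first property does *not* imply the second. We also show that graphene, with its fitted parameters, crystallizes for $\theta\ge2.25^\circ$.

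**The small-angle limit.** In Section 6 we treat the first-harmonic graphene GSFE of [10, 16, 18], which violates the hypothesis above. By a different argument, we prove in Theorem 6.1 that the triangular network is phonon stable at all small angles, provided the bulk modulus is small. Its sound speeds stay above a fixed fraction of the monolayer shear speed.

**What is not proved.** We consider only in-plane displacements in the continuum model. Graphene with its fitted GSFE and physical bulk modulus is not covered below $2.25^\circ$, so not at the magic angle. Theorem 6.1 asserts linear stability, not global minimality.

**Origin of the methods.** The calibration of Section 3 is a Carathéodory field built from the stress-energy tensor (see [1]). Null Lagrangians involving the determinant serve a similar purpose in [17]. The closest use we know is by Geng [6], who calibrates an explicit Allen–Cahn triple junction in this way. The estimates of Section 4 are of Modica type [13]; Modica's own estimate fails for systems [21]. Comparing $\partial\varphi$ with $\bar\partial\varphi$ by the maximum principle goes back to work on harmonic maps [19]. The use of symmetry classes and positive Jacobi fields in Section 6 is modeled on the stability theory of the Ginzburg–Landau vortex [12].

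## 2 Preliminaries and notation

### 2.1 Lattices and mechanical energy

We identify $\mathbb R^2$ with $\mathbb C$. Let $\mathcal R$ be the lattice of a layer and $\mathcal R^*$ its reciprocal lattice, and let $\Phi$ be smooth and $\mathcal R$-periodic. Both layers have Lamé constants $\mu>0$ and $\lambda\ge-\mu$. Their mean displacement decouples and carries ordinary acoustic phonons. Their relative displacement $u$ has the energy density
$$
\tfrac12\Big(\mu|\varepsilon(u)|^2+\tfrac\lambda2(\operatorname{div}u)^2\Big)+\Phi(Dx+u).
$$
For a twist, $D$ is $d=2\sin(\theta/2)$ times the rotation by $\pi/2$. For an isotropic lattice mismatch $d$, we have $D=dI$.

We use $Dx$ as the independent variable, set $\psi=Dx+u$, drop null Lagrangians and constants, and divide by $\mu d^2/2$. This gives
$$
E_\Omega(\psi)=\int_\Omega W(\nabla\psi)+V(\psi)\,dx,\qquad V=\eta\Phi,\qquad \eta=\frac2{\mu d^2},
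$$
where, with $k=(\lambda+\mu)/\mu\geq0$, the density $W$ is respectively
$$
W_{\rm tw}(G)=\tfrac12|G|^2+\tfrac k2(G_{12}-G_{21})^2,\qquad W_{\rm mis}(G)=\tfrac12|G|^2+\tfrac k2(\operatorname{tr}G)^2 .
$$
For $k=0$ both equal $\frac12|G|^2$, the continuum limit of harmonic springs. We call this *Frenkel–Kontorova elasticity*. In this case the same reduction applies to any combination of twist and isotropic mismatch.

### 2.2 Notions of stability

A *pattern* is a smooth solution of
$$
\operatorname{div}DW(\nabla\varphi)=\nabla V(\varphi)\tag{2.1}
$$
such that $\varphi-\mathrm{id}$ is $\mathcal R$-periodic. Its second variation is
$$
\mathcal Q(v)=\int2W(\nabla v)+D^2V(\varphi)v\cdot v\,dx=\langle v,Lv\rangle .
$$
We write $E_1(\xi)\le E_2(\xi)\le\dots$ for the Bloch eigenvalues of $L$ at quasi-momentum $\xi$, and $|\xi|_*=\operatorname{dist}(\xi,\mathcal R^*)$. The columns of $M=\nabla\varphi$ solve $Lv=0$. They describe sliding of the layers.

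**Definition 2.1.** A pattern is a *periodic minimizer* if it minimizes the energy per cell among all $\psi$ with $\psi-\mathrm{id}$ periodic. It is *phonon stable* if $L\ge0$, in which case its phonon Hamiltonian is $\sqrt L$. A field $\psi\in H^1_{\rm loc}$ with $\psi-\mathrm{id}$ bounded is a *ground state* if it minimizes $E_\Omega$ on $\psi+H^1_0(\Omega)$ for every bounded open $\Omega$.

A pattern that is a ground state is phonon stable. It is also a periodic minimizer, since otherwise we could paste a better periodic field into a large ball.

### 2.3 Models

For the triangular lattice, let $K_1=(1,0)$, $K_2$, $K_3$ be unit reciprocal vectors with sum zero. Put $\vartheta_j=K_j\cdot\zeta$ and
$$
S_1=\sum_j\cos\vartheta_j,\qquad S_2=\sum_{i<j}\cos(\vartheta_i-\vartheta_j),\qquad S_3=\sum_j\cos2\vartheta_j .
$$
Up to a constant, the graphene GSFE of [3, 8] is $c_1S_1+c_2S_2+c_3S_3$, with $(c_1,c_2,c_3)=(4.064,-0.374,-0.095)$ meV per unit cell. The shear modulus in [3] is $\mu=47352$ meV per unit cell. The *first-harmonic model* is $\Phi=S_1$. In both cases the wells are the AB and BA stackings.

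## 3 From the moiré cell to the plane

In this section $W$ is any quadratic form.

### 3.1 A null Lagrangian

Let $\varphi$ be a pattern with $\det M>0$. It is a proper local diffeomorphism of the plane, hence a diffeomorphism. For $\gamma\in\mathbb R$, define
$$
\kappa=\frac{W(M)-V(\varphi)-\gamma}{\det M},\qquad q_x(G)=W(G)-\kappa(x)\det G .
$$

**Lemma 3.1.** *For $\psi\in H^1_{\rm loc}$, set $\chi=\varphi^{-1}\circ\psi$ and $t=\chi-\mathrm{id}$. Then*
$$
W(\nabla\psi)+V(\psi)=q_\chi\big(M(\chi)\nabla t\big)+\mathcal N(\chi),\tag{3.1}
$$
*where $\int_\Omega\mathcal N(\chi)$ does not change when an element of $H^1_0(\Omega)$ is added to $\psi$. If $\Omega$ is a cell of a sublattice of $\mathcal R$, this integral is the same for all $\psi$ with $\psi-\mathrm{id}$ periodic under that sublattice. Moreover, for compactly supported or Bloch fields $t$,*
$$
\mathcal Q(Mt)=2\int q_x(M\nabla t)\,dx .\tag{3.2}
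$$

*Proof.* Put $B=\kappa\det M$, $\Sigma=M^TDW(M)$ and $T=\Sigma-BI$. Then $q_x(M)=V(\varphi)+\gamma$ and $M^TDq_x(M)=T$. Since $\nabla\psi=M(\chi)\nabla\chi$, expanding the quadratic form $q_\chi$ about $M(\chi)$ gives (3.1) with
$$
\mathcal N(\chi)=T(\chi):\nabla\chi+B(\chi)\det\nabla\chi-\gamma .
$$
By (2.1), $\partial_j\Sigma_{ij}=\partial_i\big(W(M)+V(\varphi)\big)$. Also $\operatorname{tr}\Sigma-B=W(M)+V(\varphi)+\gamma$. Hence
$$
\partial_1T_{21}-\partial_2T_{11}=\partial_j\Sigma_{2j}-\partial_2(\operatorname{tr}\Sigma-B)=0,
$$
and likewise $\partial_1T_{22}=\partial_2T_{12}$. Therefore the periodic two-form
$$
B(z)\,dz_1\wedge dz_2+T_{i1}(z)\,dz_i\wedge dx_2+T_{i2}(z)\,dx_1\wedge dz_i-\gamma\,dx_1\wedge dx_2
$$
is closed. Its restriction to the graph $z=\chi(x)$ is $\mathcal N(\chi)\,dx$. Stokes' theorem along the linear homotopy between two graphs proves the claims about $\mathcal N$ for smooth fields. They extend to $H^1$ by density, since $T$ and $B$ are bounded and continuous.

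For (3.2), insert $\psi=\varphi\circ(\mathrm{id}+st)$ with $t\in C_c^\infty$, and compare the terms of order $s^2$. The result is an identity between periodic differential operators, so it also holds on Bloch fields. ∎

### 3.2 Ground states and phonons

**Definition 3.2.** A pattern is *calibrated* if $\det M>0$ and, for some $\gamma$, all the forms $q_x$ are positive definite.

Suppose that $W(G)\ge\frac12|G|^2$. Then it suffices that $|\kappa|<1$, which holds for a suitable $\gamma$ when
$$
\max P_-<\min P_+,\qquad P_\pm:=W(M)\pm\det M-V(\varphi).\tag{3.3}
$$
Note that (3.3) also implies $\det M>0$.

**Theorem 3.3.** *Let $\varphi$ be calibrated. There are $c,C>0$ such that the following hold.*

*(a) If $\psi-\varphi\in H^1_0(\Omega)$, or if $\Omega$ is a supercell on which $\psi-\mathrm{id}$ is periodic, then $E_\Omega(\psi)-E_\Omega(\varphi)\ge c\int_\Omega|\nabla t|^2$.*

*(b) The translates $\varphi(\cdot+x_0)$ are the only ground states, and the only minimizers on every supercell.*

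*(c) Let $\nu_1(\xi)\le\nu_2(\xi)\le\dots$ list the numbers $|\xi+K|^2$, $K\in\mathcal R^*$, each twice. Then $c\,\nu_n(\xi)\le E_n(\xi)\le C\nu_n(\xi)$ for all $n$ and $\xi$.*

In particular $\varphi$ is phonon stable. Exactly two branches reach frequency zero, and their frequencies are comparable to $|\xi|_*$.

*Proof.* By periodicity, $c|G|^2\le q_x(M(x)G)\le C|G|^2$. Thus (3.1) gives (a) and the supercell part of (b). The identity (3.2) and the min-max principle give (c).

By (a), the translates of $\varphi$ are ground states. Conversely, let $\psi$ be a ground state. Then $t$ is bounded. By Lemma 3.1, $\int_{B_s}|\nabla t|^2\le C\int_{B_s}|\nabla t'|^2$ whenever $t'-t\in H_0^1(B_s)$. Let $X(r)=\int_{B_r}|\nabla t|^2$. Taking for $t'$ the interpolation between a constant $t_0$ on $B_r$ and $t$ outside $B_s$ gives
$$
X(r)\le C\big(X(s)-X(r)\big)+\frac C{(s-r)^2}\int_{B_s\setminus B_r}|t-t_0|^2 .\tag{3.4}
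$$
With $t_0=0$ we get $X(r)\le\frac C{C+1}X(s)+C'R^2(s-r)^{-2}$ for $R\le r<s\le2R$. The iteration lemma [7, Ch. V, Lemma 3.1] then bounds $X(R)$ independently of $R$.

Now take $s=2r$ in (3.4), and let $t_0$ be the mean of $t$ on the annulus. Poincaré's inequality gives $X(r)\le C(X(2r)-X(r))$, which tends to zero as $r\to\infty$. Hence $t$ is constant. ∎

**Lemma 3.4.** *If $(W,V)$ has a calibrated pattern, then so does every smooth pair close to it, with $V$ measured in $C^2$.*

*Proof.* By Theorem 3.3(c), the periodic kernel of $L$ is spanned by $\partial_1\varphi$ and $\partial_2\varphi$. The implicit function theorem in $W^{2,4}$ gives a field $\varphi'$, close to $\varphi$ in $C^1$, which solves the perturbed equation up to a linear combination of $\partial_1\varphi$ and $\partial_2\varphi$. By translation invariance, the Euler–Lagrange expression of $\varphi'$ is orthogonal to $\partial_1\varphi'$ and $\partial_2\varphi'$. So the combination vanishes. Finally, Definition 3.2 is an open condition in $C^1$. ∎

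## 4 Stacking-based relaxation at every twist angle

### 4.1 Assumptions and result

**Assumption 1 (Symmetry).** The function $\Phi\ge0$ is invariant under the group $\mathsf G$ generated by $\mathcal R$ and a rotation about $0$ of order $3$, $4$ or $6$ that preserves $\mathcal R$. The set $Z=\{\Phi=0\}$ is nonempty. Each of its points is a nondegenerate minimum, and is the center of a rotation in $\mathsf G$ of order at least $3$.

**Assumption 2 (Curvature).** $\Delta\log\Phi\le0$ outside $Z$.

Assumption 2 says that the metric $\Phi\,|d\zeta|^2$, whose geodesics are the domain wall profiles, has nonnegative curvature.

**Theorem 4.1.** *Let $W(G)=\frac12|G|^2$, and let $\Phi$ satisfy Assumptions 1 and 2. For every $\eta>0$ there is a calibrated pattern $\varphi$, so that all conclusions of Theorem 3.3 hold. It satisfies*
$$
2|\bar\partial\varphi|^2\le\eta\Phi(\varphi)<2|\partial\varphi|^2 .
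$$
*Moreover, for each $\eta_*<\infty$, every pair $(W',\Phi')$ sufficiently close to $(W,\Phi)$ has a calibrated pattern for all $\eta\le\eta_*$.*

### 4.2 Gradient estimates

Write $a=\partial\varphi$, $b=\bar\partial\varphi$ and $J=\det M=|a|^2-|b|^2$, and evaluate $V$ and its derivatives at $\varphi$. Equation (2.1) reads
$$
\bar\partial a=\partial b=N:=\tfrac12V_{\bar\zeta},
$$
and we have $P_-=2|b|^2-V$ and $P_+=2|a|^2-V$. Differentiating gives
$$
\begin{aligned}
\bar\partial P_-&=2(\bar b\,\bar\partial b-N\bar a),&\partial\bar\partial P_-&=2|\bar\partial b|^2-2|N|^2-V_{\zeta\bar\zeta}J,\\
\partial P_+&=2(\bar a\,\partial a-N\bar b),&\partial\bar\partial P_+&=2|\partial a|^2-2|N|^2+V_{\zeta\bar\zeta}J.
\end{aligned}
$$
Where $V>0$, put $\mathcal K=4|N|^2/V-V_{\zeta\bar\zeta}=-\frac14V\Delta_\zeta\log V$, which is nonnegative by Assumption 2. We use the left column to eliminate $\bar\partial b$ and $\partial a$. Where $b\ne0$ and $a\ne0$, respectively, this yields
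$$
\partial\bar\partial P_--\frac{2\operatorname{Re}(\bar Na\,\bar\partial P_-)+\frac12|\bar\partial P_-|^2}{|b|^2}+\frac{2J|N|^2}{|b|^2V}P_-=J\mathcal K,\tag{4.1}
$$
$$
\partial\bar\partial P_+-\frac{2\operatorname{Re}(\bar Nb\,\partial P_+)+\frac12|\partial P_+|^2}{|a|^2}-\frac{2J|N|^2}{|a|^2V}P_+=-J\mathcal K.\tag{4.2}
$$

Call $\varphi$ *equivariant* if it commutes with $\mathsf G$. Such a map fixes each well. Take a well as the origin. The rotational symmetry gives
$$
V(\zeta)=A|\zeta|^2+O(|\zeta|^3),\qquad\varphi=a_0z+O(|z|^2),\qquad b=b_1\bar z+O(|z|^2),\tag{4.3}
$$
with $A>0$. Thus, for an equivariant diffeomorphism, the ratio
$$
\beta=2|b|^2/V(\varphi)
$$
extends continuously to $Z$, with the value $2|b_1|^2/(A|a_0|^2)$. It depends continuously, in the supremum norm, on $\eta>0$ and $\varphi\in C^3$.

**Proposition 4.2.** *Let $\eta>0$, and let $\varphi$ be an equivariant pattern with $P_-\le0\le P_+$. Then $\varphi$ is a diffeomorphism, $\min P_+>0$ and $\max\beta<1$.*

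*Proof.* We have $J=\frac12(P_+-P_-)\ge0$.

*Step 1: Preimages of wells.* Let $w\in Z$ and $v=\varphi-w$. Then $|\bar\partial v|^2\le\frac12V(\varphi)\le C|v|^2$. On a large disc, let $s$ be the Cauchy transform of the bounded function $\bar\partial v/v$. Then $s$ is continuous and $e^{-s}v$ is holomorphic. Since $\varphi-\mathrm{id}$ is bounded, $v$ winds once on the boundary of the disc. So $v$ has exactly one zero, and it is simple. Hence $\varphi^{-1}(Z)=Z$, and $a\ne0$ on $Z$.

*Step 2: $P_+>0$.* By Step 1 this holds on $Z$. On the connected set $\mathbb C\setminus Z$ we have $2|a|^2\ge V>0$. There, (4.2) shows that $P_+$ is a nonnegative supersolution of a linear elliptic equation with locally bounded coefficients. The strong maximum principle gives $P_+>0$. Thus $J>0$, and $\varphi$ is a diffeomorphism.

*Step 3: $P_-<0$ outside $Z$.* Near a zero of $P_-$ outside $Z$ we have $b\ne0$. By (4.1) and the strong maximum principle, the zero set of $P_-$ is open and closed in $\mathbb C\setminus Z$. If it is the whole set, then $\mathcal K\equiv0$, so $\log\Phi$ is harmonic outside $Z$. This is impossible, because $\log\Phi$ is nonconstant and attains its maximum.

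*Step 4: $\beta<1$ on $Z$.* Suppose that $\beta=1$ at a well, which we take as the origin. Let $r=|z|$. By (4.3) and $2|b_1|^2=A|a_0|^2$,
$$
\frac{\bar Na}{|b|^2}=\frac1z+O(1),\qquad\frac{2J|N|^2}{|b|^2V}=\frac1{r^2}+O(r^{-1}).
$$
Hence (4.1) gives, for $p=-P_->0$,
$$
\Delta p-\frac4r\partial_rp+\frac4{r^2}p+O(1)\cdot\nabla p+O(r^{-1})\,p\le0 .
$$
Put $y=p/r^2$. The most singular terms cancel, leaving
$$
\mathcal Ly:=\Delta y+Y\cdot\nabla y-\frac Cr\,y\le0,\qquad|Y|\le C,
$$
on a punctured disc. Moreover $y=(1-\beta)V/r^2\to0$ as $r\to0$.

For small $r$, we have $\mathcal L(1+2Cr)\ge0$ and $\mathcal L\sqrt{\log(1/r)}\le0$. Choose $\delta>0$ such that $y\ge\delta(1+2Cr)$ on a small circle. Inside it, the maximum principle gives $y+\epsilon\sqrt{\log(1/r)}\ge\delta(1+2Cr)$ for every $\epsilon>0$. So $y\ge\delta$, a contradiction. ∎

### 4.3 Proof of Theorem 4.1

Let $\mathcal S$ be the set of $\eta>0$ for which there is an equivariant pattern with the three properties in the conclusion of Proposition 4.2. Such a pattern satisfies $P_-\le0<\min P_+$, so it is calibrated by (3.3). We show that $\mathcal S=(0,\infty)$. Equivariant displacements have mean zero, and $\Delta$ is invertible on them.

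*Small $\eta$.* The implicit function theorem gives an equivariant pattern $\varphi=\mathrm{id}+O(\eta)$ in $C^3$. Since $b$ vanishes on $Z$, we have $|b|\le C\eta\operatorname{dist}(\cdot,Z)$. On the other hand, $V(\varphi)\ge c\eta\operatorname{dist}(\cdot,Z)^2$. Thus $\beta=O(\eta)$ and $P_+=2+O(\eta)$, so $\eta\in\mathcal S$.

*Openness.* Let $\eta\in\mathcal S$. By Theorem 3.3(c), every periodic solution of $Lv=0$ is $Mt$ with $t$ constant. If $v$ is equivariant, then $v(0)=0$, and so $t=0$. Hence $L$ is invertible on equivariant fields. The implicit function theorem continues $\varphi$ in $C^{3,\alpha}$, and the three properties persist.

*Closedness.* Let $\eta_j\in\mathcal S$ converge to $\eta>0$. The functions $\Delta\varphi_j$ are uniformly bounded. By elliptic estimates, a subsequence converges smoothly to an equivariant pattern with $P_-\le0\le P_+$. By Proposition 4.2, $\eta\in\mathcal S$.

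The last assertion follows from Lemma 3.4 and the compactness of $[0,\eta_*]$, since the identity is calibrated at $\eta=0$. ∎

### 4.4 Model evaluation

Assumption 2 says that $\mathcal D:=|\nabla\Phi|^2-\Phi\Delta\Phi\ge0$.

**Example 4.3 (One well).** For $\Phi=2-\cos\zeta_1-\cos\zeta_2$, one finds $\mathcal D=2(1-\cos\zeta_1)(1-\cos\zeta_2)$. For $\Phi=3-S_1$, one finds $\mathcal D=\sum_{i<j}(1-\cos\vartheta_i)(1-\cos\vartheta_j)$. So Theorem 4.1 applies to the standard square and triangular Frenkel–Kontorova potentials.

**Example 4.4 (AB and BA wells).** Theorem 4.1 applies to $c_1S_1+c_2S_2+c_3S_3$, minus its minimum, whenever
$$
c_1>0,\qquad-c_1/6\le c_2\le0,\qquad c_3=c_1/8 .
$$
To see this, put $f=S_1+\frac32\ge0$ and $g=3-S_2\ge0$. The potential is a positive multiple of $\Phi=f^2+\sigma g$, where $\sigma=1-4c_2/c_1\in[1,\frac53]$. Its zeros are AB and BA, which are nondegenerate and are centers of order $3$.

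The function $e=\sum_je^{i\vartheta_j}$ satisfies $\operatorname{Re}e=S_1$, $|e|^2=9-2g$, $\nabla e\cdot\nabla e=3\bar e-e^2$ and $\nabla e\cdot\nabla\bar e=g$. From this,
$$
\Delta f=\tfrac32-f,\qquad\Delta g=9-3g,\qquad|\nabla f|^2=f(\tfrac92-f)-\tfrac12g,
$$
$$
\nabla f\cdot\nabla g=3f(\tfrac92-f)-\tfrac32g(f+\tfrac12),\qquad|\nabla g|^2=6f^3-27f^2+9(f+1)g-3g^2 .
$$
With $\nu=5-3\sigma\in[0,2]$, we obtain
$$
\mathcal D=6(\sigma-1)^2f^3+(\sigma-1)f^2g+\sigma\Big[\big(g-\tfrac32\nu f\big)^2+9\nu\big(1-\tfrac\nu4\big)f^2\Big]\ge0 .
$$

The fitted graphene GSFE and the first-harmonic model both violate Assumption 2. At the saddle between AB and BA, they have $\nabla\Phi=0$ and $\Delta\Phi=c_1+3c_2-12c_3>0$.

## 5 Phonon stability for Lamé elasticity

### 5.1 Square lattices

Let $\mathcal R=2\pi\mathbb Z^2$ and $V=\eta(\cos\zeta_1+\cos\zeta_2)$. Set $m=1$ for $W_{\rm tw}$ and $m=1+k$ for $W_{\rm mis}$. Let $s$ be the odd increasing solution of
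$$
\tfrac m2s'^2=\eta\cos s+\gamma_0,
$$
where $\gamma_0>\eta$ is fixed by requiring $s(x+2\pi)=s(x)+2\pi$. In both cases $\varphi=(s(x_1),s(x_2))$ is a pattern, which we call *symmetric*.

**Theorem 5.1.**

*(a) For a twist, $\varphi$ is calibrated for all $\eta$ and all Lamé constants.*

*(b) For a lattice mismatch, $\varphi$ is calibrated for all $\eta$ if $\lambda\le0$. If $\lambda>0$, it is phonon unstable for all large $\eta$.*

*(c) For a lattice mismatch, let $0.98\le\eta<1$, and let $\lambda/\mu$ be sufficiently large. Then $\varphi$ is the unique periodic minimizer up to translation, but $E_1(\frac12,\frac12)<0$. In particular, no ground state has the moiré period.*

*Proof.* Let $J=s'(x_1)s'(x_2)>0$.

(a) Here $W(M)-V(\varphi)=2\gamma_0$, so we may take $\kappa=0$.

(b) Now $W(M)-V(\varphi)=2\gamma_0+kJ$. If $\lambda\le0$, then $k\le1$. The choice $\gamma=2\gamma_0+\epsilon$ gives $\kappa=k-\epsilon/J\in(-1,1)$ for small $\epsilon>0$.

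If $k>1$, we use (3.2) with $\kappa=k$ and the twirling field $t=(x_2-s(x_2),\,s(x_1)-x_1)$. Let $\langle\cdot\rangle$ denote the mean, and put $\nu=\langle s'^2\rangle$. The mean of $q(M\nabla t)$ equals
$$
\nu(\nu-1)-k(\nu-1)^2,
$$
which is negative when $\nu>k/(k-1)$. This holds for large $\eta$, because $\nu=\frac1{2\pi}\int_0^{2\pi}s'\,ds\ge\frac4\pi\sqrt{\eta/m}$.

(c) After a translation, any periodic displacement has mean zero. On such displacements the energy is strictly convex, by Poincaré's inequality and $D^2V\ge-\eta>-1$. Since $\varphi$ is a critical point, it is the unique minimizer.

Now take $v=(-\partial_2F,\partial_1F)$, where
$$
F=\cos\tfrac{x_1}2\cos\tfrac{x_2}2+\beta\big(\cos\tfrac{3x_1}2\cos\tfrac{x_2}2+\cos\tfrac{x_1}2\cos\tfrac{3x_2}2\big).
$$
This field has quasi-momentum $(\frac12,\frac12)$ and is divergence free. As $k\to\infty$, we have $s\to\mathrm{id}$ uniformly. So the mean of the integrand of $\mathcal Q(v)$ tends to
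$$
\big\langle(\Delta F)^2-\eta\cos x_1\,(\partial_2F)^2-\eta\cos x_2\,(\partial_1F)^2\big\rangle=\frac{1-\eta}{16}-\frac{\eta\beta}8+\Big(\frac{25}8-\frac{9\eta}{16}\Big)\beta^2 .
$$
For $\beta=1/40$ and $\eta\ge0.98$, this is less than $-10^{-4}$. ∎

The unstable mode in (c) twirls neighboring junctions in opposite senses. Twirl orders that enlarge the moiré cell were found numerically in [20].

### 5.2 Graphene at moderate angles

**Proposition 5.2.** *For the fitted graphene GSFE and shear modulus, any $\lambda\ge-\mu$, and $2\sin(\theta/2)\ge2\sin(1.125^\circ)$, there is a calibrated pattern.*

*Proof.* We have $V=\eta'(S_1+\rho_2S_2+\rho_3S_3)$, where $\eta'=2c_1/(\mu d^2)\le0.112$, $|\rho_2|\le0.0921$ and $|\rho_3|\le0.0234$. Let $\omega=e^{2\pi i/3}$. A displacement that is equivariant under rotation by $\pi/3$ has the form
$$
u=\sum_K\sum_{j=0}^2\omega^jv_K\sin(\omega^jK\cdot x),
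$$
where $K$ runs over representatives of the rotation orbits in $\mathcal R^*\setminus\{0\}$. Put $\|u\|=\sum|K||v_K|$. Then $|\partial u|\le\frac32\|u\|$ and $|\bar\partial u|\le\|u\|$. For any vector $K'$, the Wiener norm of $K'\cdot u$ is at most $2|K'|\|u\|$.

Let $F_K$ be the corresponding coefficients of $-\nabla V(\mathrm{id}+u)$. Equation (2.1) says that $|K|^2v_K$ equals $F_K$, with its component perpendicular to $K$ divided by $1+k$. For $\|u\|\le\frac14$,
$$
\sum|F_K|\le\eta'\big(e^{1/2}+\sqrt3|\rho_2|e^{\sqrt3/2}+2|\rho_3|e\big)<\tfrac14 ,
$$
and the Lipschitz constant of $u\mapsto(F_K)\in\ell^1$ is at most $2\eta'\big(e^{1/2}+3|\rho_2|e^{\sqrt3/2}+4|\rho_3|e\big)<0.6$.

By contraction, there is a pattern with $|a|\ge\frac58$, $|b|\le\frac14$ and $|\operatorname{Im}a|\le\frac3{8(1+k)}$. Hence
$$
W(M)-\det M=2|b|^2+2k(\operatorname{Im}a)^2<0.196,\qquad W(M)+\det M\ge2|a|^2>0.781 .
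$$
The oscillation of $V$ is at most $\frac92\eta'(1+|\rho_2|+|\rho_3|)<0.563$. So (3.3) holds. ∎

## 6 Asymptotic analysis

In this section $W=W_{\rm tw}$ and
$$
\Phi=S_1=\cos\zeta_1+2\cos(\zeta_1/2)\cos(\sqrt3\,\zeta_2/2).
$$
Let $h=2\pi/\sqrt3$. The symmetry group of $\Phi$ is generated by the reflections in the sides of the triangle $\mathsf T$ with vertices $\mathrm{AA}=(0,0)$, $(0,h)$ and $\mathrm{AB}=(2\pi/3,h)$. A field is *symmetric* if it commutes with this group.

**Theorem 6.1.** *There are $k_0,\eta_0,c>0$ such that, for $0\le k\le k_0$ and $\eta\ge\eta_0$, there is a symmetric pattern with*
$$
E_1(\xi)\ge c\,|\xi|_*^2,\qquad E_3(\xi)\ge c\qquad\text{for all }\xi .
$$
*This pattern is a triangular domain wall network, in the sense of* (6.3) *below.*

In the original units, the first bound says that the speeds of the two sliding branches are at least a fixed multiple of the monolayer shear speed. We take $k=0$ until Section 6.3.

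### 6.1 The domain wall network

The sides of the rectangle $\mathsf R=[0,2\pi]\times[0,h]$ lie on mirror lines, and
$$
\partial_1\partial_2\Phi=\tfrac{\sqrt3}2\sin(\zeta_1/2)\sin(\sqrt3\,\zeta_2/2)>0\quad\text{inside }\mathsf R.\tag{6.1}
$$
Let $\mathsf C$ be the cone $\{v_1\ge0\ge v_2\}$.

**Lemma 6.2.** *For every $\eta$, there is a symmetric pattern that maps $\mathsf R$ and $\mathsf T$ into themselves, and has $\partial_1\varphi\in\mathsf C$ and $-\partial_2\varphi\in\mathsf C$ on $\mathsf R$.*

*Proof.* Consider the closed convex set of continuous symmetric maps that are monotone on $\mathsf R$ in this sense. Symmetry fixes the normal component on each side of $\mathsf R$, so these maps send $\mathsf R$ into itself. The set is closed under composition. By (6.1), it contains $g=\mathrm{id}-\tau\nabla V$ for small $\tau>0$.

The operator $(1-\tau\Delta)^{-1}$ also preserves the set. This follows from the maximum principle, since each $\partial_i\varphi_j$ is even or odd across each side of $\mathsf R$. Schauder's theorem gives a fixed point of $\varphi\mapsto(1-\tau\Delta)^{-1}(g\circ\varphi)$, which is a pattern. Finally, $\mathsf T$ is an intersection of three images of $\mathsf R$ under the symmetry group. ∎

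By the strong maximum principle, $\varphi$ maps the interior of $\mathsf R$ into itself.

We now dilate $x$ by $\ell=\sqrt\eta$, so that $\Delta\varphi=\nabla\Phi(\varphi)$. All constants below are independent of $\ell$. Let $\Omega_\ell$ be the hexagonal Voronoi cell of $\ell\mathcal R$ at $0$. It is the union of six rotated copies of the sector
$$
\Sigma_\ell=\{|x_1|\le x_2/\sqrt3,\ x_2\le\ell h\}.
$$
Let $I_z$ denote the cross-section of $\Sigma_\ell$ at $x_2=z$.

The straight wall is $\varphi^{\rm w}=(p(x_1),h)$, where $p$ is the odd increasing solution of $p''=\sin(p/2)-\sin p$ with limits $\pm2\pi/3$. The matrix $D^2\Phi(\varphi^{\rm w})$ is diagonal. Its second entry is at least $\frac34$, and it tends to $\frac34I$ at infinity. Since $p'>0$, the operator $-\partial_1^2+D^2\Phi(\varphi^{\rm w})$ is nonnegative, with an isolated simple kernel spanned by $n=(p',0)$.

For a field $r$ on $\Sigma_\ell$, define its wall amplitude and remainder by
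$$
\alpha(z)=\int_{-1}^1r\cdot n\,dx_1\Big/\int_{-1}^1|n|^2dx_1,\qquad r^\perp=r-\alpha n .
$$
By the spectral gap and the exponential decay of $n$, there is $z_0$ such that
$$
\int_{I_z}|\partial_1r|^2+D^2\Phi(\varphi^{\rm w})r\cdot r\ \ge\ c\|r^\perp\|_{H^1(I_z)}^2-Ce^{-cz}|\alpha(z)|^2\qquad(z\ge z_0).\tag{6.2}
$$
For symmetric fields, $\alpha=0$.

**Lemma 6.3.** *On $\Sigma_\ell$, for $j\le2$,*
$$
|D^j(\varphi-\varphi^{\rm w})|\le Ce^{-c|x|}.\tag{6.3}
$$

*Proof.* We use the following sweeping principle. Suppose that $y>0$ on a ball of radius $R$, and that $-\Delta y\ge c\,y$ wherever $y\le y_0$. If $R$ is large in terms of $c$, then $y\ge y_0$ at the center. Otherwise, a multiple of the principal Dirichlet eigenfunction would touch $y$ from below at a point where $y\leq y_0$.

Consider the rhombus formed by $\Sigma_\ell$ and its reflection in $x_2=\ell h$. In $\Sigma_\ell$ we have $|\varphi_1|\le2\pi/3$, and therefore
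$$
-\Delta\varphi_2\ge\tfrac{\sqrt3}2\sin(\sqrt3\,\varphi_2/2).
$$
In the reflected half, $\varphi_2\ge h$. Hence, for each $\delta>0$, we have $\varphi_2\ge h-\delta$ at distance at least $R_\delta$ from the boundary of the rhombus.

In the right half of the rhombus, $-\Delta\varphi_1\ge\sin\varphi_1-\sin(\varphi_1/2)$. So $\varphi_1\ge2\pi/3-\delta$ at distance at least $R_\delta$ from the boundary of this half. By monotonicity in $x_1$, the same bound holds on all of $\ell\mathsf T\cap\{x_1\ge R_\delta,\ x_2\ge CR_\delta\}$. Since $\varphi\in\mathsf T$, the field is within $2\delta$ of AB there.

Now take any limit of translates of $\varphi$ along the wall, with $x_2\to\infty$. It has $\varphi_2\equiv h$. Its first component is an entire solution of $\Delta y=\sin(y/2)-\sin y$, is odd in $x_1$, and tends uniformly to $\pm2\pi/3$ as $x_1\to\pm\infty$. The right side of this equation is increasing near $\pm2\pi/3$. Such solutions are one-dimensional [2], so the limit is $\varphi^{\rm w}$. Thus $w=\varphi-\varphi^{\rm w}\to0$ on $\Sigma_\ell$ as $|x|\to\infty$, uniformly in $\ell$.

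The difference $w$ solves $-\Delta w+\mathcal Vw=0$, where $\mathcal V-D^2\Phi(\varphi^{\rm w})\to0$ as $|x|\to\infty$. Test this equation with $e^{2\epsilon x_2}w$ on $\Sigma_\ell$. By symmetry, $w\cdot\partial_\nu w$ vanishes on the top side and is $O(e^{-c|x|})$ on the other two. Using (6.2) with $\alpha=0$, we get $\int e^{2\epsilon x_2}|w|^2\le C$ for small $\epsilon$. Elliptic estimates give (6.3). ∎

### 6.2 Stability of the junction

Let $\mathcal Q_\ell$ be the second variation restricted to $\Omega_\ell$, with no boundary condition. Put
$$
\|r\|_0^2=\int_{\Omega_\ell}e^{-c_0|x|}|r|^2,\qquad\|r\|_*^2=\mathcal Q_\ell(r)+C_0\|r\|_0^2 ,
$$
with $c_0$ small and $C_0$ large. By (6.2) and (6.3), each cross-section with $z\ge z_0$ contributes nonnegatively to $\|r\|_*^2$. Moreover, $\|r\|_*^2$ controls the squared $H^1$ norm of $r$ on the remaining bounded core, and in each sector it controls
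$$
\int_{z_0}^{\ell h}\|\partial_2r\|_{L^2(I_z)}^2+\|r^\perp\|_{H^1(I_z)}^2\,dz .
$$
Since $|\alpha'|\le C\|\partial_2r\|_{L^2(I_z)}$, Hardy's inequality and the trace inequality give
$$
\int_{\Omega_\ell}\frac{|r|^2}{1+|x|^2}+\frac1\ell\int_{\partial\Omega_\ell}|r|^2\le C\|r\|_*^2 .\tag{6.4}
$$

**Lemma 6.4.** *For large $\ell$, we have $\mathcal Q_\ell(r)\ge c\|r\|_*^2$ whenever*
$$
\int_{B_1}r\cdot\partial_i\varphi=0,\qquad i=1,2 .\tag{6.5}
$$

*Proof.* It suffices to prove $\mathcal Q_\ell(r)\ge c\|r\|_0^2$. The reflections in the two coordinate axes act on fields by $r\mapsto\rho\,r(\rho\,\cdot)$. They split the problem into four parity classes. In each class we may work on the first quadrant, where each component satisfies a Dirichlet or a free condition on each axis.

Three of the classes contain a solution of $Lw=0$ with values in $\mathsf C$ on the first quadrant of $\Omega_\ell$:
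$$
\partial_1\varphi,\qquad-\partial_2\varphi,\qquad x_2\partial_1\varphi-x_1\partial_2\varphi .
$$
The last one comes from the rotation invariance of $\Delta$. It lies in the class that is odd under both reflections, which we call the rotation class.

*Step 1: These three classes.* Suppose that $\|r_\ell\|_0=1$ and $\limsup\mathcal Q_\ell(r_\ell)\le0$ along a sequence $\ell\to\infty$. Passing to a subsequence, $\varphi$ converges locally smoothly to an entire solution $U$ that satisfies (6.3). Also, $r_\ell$ converges weakly in $H^1_{\rm loc}$ to a field $r$. By (6.4), $\|r\|_0=1$. By lower semicontinuity, $\|r\|_*<\infty$ and $\mathcal Q_\infty(r)\le0$, where $\mathcal Q_\infty$ is the second variation at $U$.

Let $w$ be the corresponding solution built from $U$. It is nonzero by (6.3). By (6.1) and the strong maximum principle, $\Phi_{12}(U)>0$ and $w_1>0>w_2$ in the open quadrant. For compactly supported $v$ in the class, put $f_i=v_i/w_i$. Integrating by parts with $Lw=0$ gives
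$$
\mathcal Q_\infty(v)\ge4\int_{\text{quadrant}}w_1^2|\nabla f_1|^2+w_2^2|\nabla f_2|^2+\Phi_{12}(U)|w_1w_2|(f_1-f_2)^2 .\tag{6.6}
$$
Indeed, equality holds when each component of $v$ vanishes near its Dirichlet sides, and the general case follows by density and Fatou's lemma.

Let $\chi_R$ be a cutoff at scale $R$ that is constant on cross-sections. The Hardy bound in (6.4) gives $\mathcal Q_\infty(\chi_Rr)\to\mathcal Q_\infty(r)$. So (6.6) holds for $r$, and $r$ is a multiple of $w$.

In the two translation classes, this multiple is zero by (6.5). In the rotation class it is zero as well: there $\partial_2w\approx n$ along the wall, so $\|w\|_*=\infty$. This contradicts $\|r\|_0=1$.

*Step 2: The even class.* Let $v$ minimize $\mathcal Q_\ell/\|\cdot\|_0^2$ in this class. By (6.1), replacing $v$ by $(|v_1|,-|v_2|)$ on the quadrant does not increase the quotient. Hence we may assume that $v_1>0>v_2$ there, and the minimizer is unique up to a scalar.

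Let $\mathcal O$ be the action on fields of the rotation by $2\pi/3$. The field $v+\mathcal Ov+\mathcal O^{-1}v$ is even and solves the same eigenvalue equation, so it is a multiple of $v$. It is also invariant under the full point group. On the mirror ray at $60^\circ$ it is therefore parallel to that ray, which is incompatible with $v_1>0>v_2$. Thus it vanishes.

It follows that $\mathcal Ov-\mathcal O^{-1}v\ne0$. This field is an eigenfunction with the same eigenvalue, and it lies in the rotation class. Step 1 therefore bounds that eigenvalue below by $c$. ∎

### 6.3 Proof of Theorem 6.1

*Step 1: Positive bulk modulus.* Symmetric fields satisfy (6.5) and have $\alpha=0$. By Lemma 6.4, $L$ is uniformly coercive in $H^1(\Omega_\ell)$ on symmetric periodic fields. For small $\epsilon$, it is therefore uniformly invertible from $H^2$ to $L^2$ on such fields, with the weight $e^{\epsilon|x|}$.

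The wall $\varphi^{\rm w}$ is curl free. So by (6.3), $\varphi$ solves (2.1) for $k>0$ up to an error $O(ke^{-c|x|})$. For $k\le k_0$, the contraction principle and elliptic estimates give a symmetric pattern $\varphi^k$ with
$$
|D^j(\varphi^k-\varphi)|\le Cke^{-\epsilon|x|}\quad\text{on }\Omega_\ell,\qquad j\le2 .
$$
In particular, $\varphi^k$ satisfies (6.3).

Let $\mathcal Q^k_\ell$ be its second variation on $\Omega_\ell$. The additional elastic term is nonnegative. By (6.4), the potential term changes by at most $Ck\|r\|_*^2$. After decreasing $k_0$, we therefore have
$$
\mathcal Q_\ell^k(r)\ge c\|r\|_*^2\quad\text{under (6.5)}.
$$

*Step 2: Coupling of the cells.* Let $M=\nabla\varphi^k$, and let $v$ satisfy $v(x+\ell R)=e^{i\xi\cdot R}v(x)$ for $R\in\mathcal R$. On $\Omega_\ell$, write $v=Mt+r$, where $t\in\mathbb C^2$ is constant and $r$ satisfies (6.5).

Let $R_1,R_2,R_3$ be shortest lattice vectors with sum zero. Let $e_j$ be the side of $\Omega_\ell$ normal to $R_j$, and $\tau_j$ its unit tangent. Put $\delta_j=(e^{i\xi\cdot R_j}-1)t$. The largest of the three numbers $|e^{i\xi\cdot R_j}-1|$ is at most the sum of the other two, so two of them are comparable to $|\xi|_*$. Hence
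$$
|\xi|_*|t|\le C\sum_j|\delta_j\cdot\tau_j| .
$$
On $e_j$ we have $M\delta_j=r-e^{i\xi\cdot R_j}r(\cdot-\ell R_j)$. By (6.3), $M\delta_j$ equals $\delta_j\cdot\tau_j$ times the rotated wall mode, up to $O(e^{-c\ell}|\delta_j|)$. Together with (6.4), this gives
$$
|\xi|_*|t|\le C\|r\|_{L^2(\partial\Omega_\ell)}\le C\sqrt\ell\,\|r\|_* .\tag{6.7}
$$

Let $\Theta(t)=DW(\nabla(Mt))\nu$ be the traction of the sliding mode on $\partial\Omega_\ell$. It is $O(e^{-c\ell}|t|)$ by (6.3). Moreover,
$$
\int_{e_j}\Theta(t)\cdot Mt'=0\qquad\text{for all }t,t' .
$$
Indeed, in the frame adapted to $e_j$, the reflection in $e_j$ shows that the diagonal entries of this bilinear form vanish. The reflection in the wall crossing $e_j$ does the same for the off-diagonal entries.

Since $L(Mt)=0$, integrating by parts and pairing opposite sides gives
$$
\mathcal Q_\ell^k(v)=\mathcal Q_\ell^k(r)+2\operatorname{Re}\sum_j(1-e^{i\xi\cdot R_j})\int_{e_j}\Theta(t)\cdot\bar r\ \ge\ \big(c-C\ell^2e^{-c\ell}\big)\|r\|_*^2 .
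$$

*Step 3: Conclusion.* By (6.3) and (6.4),
$$
\|v\|^2_{L^2(\Omega_\ell)}\le C\big(\ell|t|^2+\ell^2\|r\|_*^2\big).
$$
With (6.7), this yields $\mathcal Q_\ell^k(v)\ge c\ell^{-2}|\xi|_*^2\|v\|^2$ for large $\ell$. On the subspace $t=0$, which has codimension two, it yields $\mathcal Q^k_\ell(v)\ge c\ell^{-2}\|v\|^2$. Undoing the dilation multiplies all eigenvalues by $\ell^2$. The min-max principle gives both bounds. ∎
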